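\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exa}{Example}[section]
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\P{{\cal P}}
\def\L{{\cal L}}
\def\Lb{\overline{\cal L}}
\def\ep{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
{\LARGE\bf Center conditions: The optimal number of focal values for logarithmic differential equations\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Movasati, a degree $d$ equation close to a generic logarithmic one is logarithmic as soon as all the focal values at one center vanish. We prove that it suffices that the first $c$ of them vanish, where $c$ is the codimension of the logarithmic family. No smaller number will do. The result holds in every degree and for every logarithmic family, including the Hamiltonian one. It determines the Bautin ideal of a generic logarithmic center, and it shows that the lower bounds of Ilyashenko and Movasati are the exact cyclicity of such a center. The tools are degenerations of one variable Brieskorn lattices, residues along a line approaching the center, and the Loewner vector field.
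\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Denote by $\P_d$ the polynomials in $x,y$ of degree at most $d$, and by $\Omega_d$ the 1-forms on $\C^2$ with coefficients in $\P_d$. A singular point $p$ of $\omega_0\in\Omega_d$ is a center if $\omega_0=u\,d\varphi$ near $p$, where $u(p)\neq0$ and $\varphi$ has a nondegenerate critical point at $p$.

Every $\omega\in\Omega_d$ close to $\omega_0$ has one singular point $p_\omega$ close to $p$. Choose affine coordinates centered at $p_\omega$, holomorphic in $\omega$, in which the linear part of $\omega$ is $ay\,dx+bx\,dy$. Solving degree by degree, one finds a formal series $\Phi=xy+\cdots$ such that
\begin{equation}\label{focal}
\omega\wedge d\Phi=\sum_{k\geq1}v_k(\omega)(xy)^k\,dx\wedge dy .
\end{equation}
The $v_k$, like the coefficients of $\Phi$, are holomorphic germs at $\omega_0$. They are the focal values, and they generate the Bautin ideal of $p$. Note that we count the trace $v_1=a-b$ among them. The point $p_\omega$ is a center if and only if all of them vanish (see \cite{mm}). What follows is valid for any choice of the coordinates and of $\Phi$.

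For positive integers $d_1,\ldots,d_s$ with sum $d+1$, let $\L=\L(d_1,\ldots,d_s)\subset\Omega_d$ be the set of logarithmic forms
\begin{equation}\label{log}
f_1\cdots f_s\sum_{i=1}^s\lambda_i\frac{df_i}{f_i},\qquad f_i\in\P_{d_i},\ \lambda_i\in\C^*,
\end{equation}
and let $\Lb$ be its closure. Put
\[
c=c(d_1,\ldots,d_s)=
\begin{cases}
\frac{d(d+1)}2, & s=1,\\[2pt]
(d+1)(d+2)-\sum_{i=1}^s\frac{(d_i+1)(d_i+2)}2, & s\geq2 .
\end{cases}
\]
We will see that $c$ is the codimension of $\Lb$. Movasati \cite{mov} proved that $\Lb$ is an irreducible component of the variety of equations with a center, and that a deformation of a generic element of $\L$ which keeps a center stays in $\L$. The Hamiltonian case $s=1$ is due to Ilyashenko \cite{ily}. Our main result replaces the infinitely many conditions in this hypothesis by the first $c$.

\begin{theo}\label{main}
Let $d\geq2$ and $d_1+\cdots+d_s=d+1$. There is a Zariski open dense subset $U$ of $\Lb$, contained in $\L$, such that for every $\omega_0\in U$ and every center $p$ of $\omega_0$:
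\begin{enumerate}
\item the differentials of $v_1,\ldots,v_c$ at $\omega_0$ are linearly independent;
\item $v_1,\ldots,v_c$ generate the Bautin ideal of $p$, and this ideal is the ideal of the smooth germ $(\Lb,\omega_0)$.
\end{enumerate}
\end{theo}

In other words, a form of degree $d$ near $\omega_0$ whose first $c$ focal values vanish is logarithmic. The number $c$ is optimal: by the first part there are forms arbitrarily close to $\omega_0$ with $v_1=\cdots=v_{c-1}=0\neq v_c$. For real equations it follows that the cyclicity of a generic logarithmic center is exactly $c-1$ (Corollary~\ref{cyc}). This is $\frac{(d+2)(d-1)}2$ for Hamiltonian centers and $d^2-2$ for $d+1$ lines. The set $U$ is not made explicit.

Let us compare this with earlier work. Gavrilov and Movasati \cite{gm} proved that the center variety is smooth at the forms (\ref{log}) given by lines in general position with distinct, pairwise coprime, positive integer $\lambda_i$. Identically vanishing Melnikov functions of logarithmic equations are also the subject of \cite{cm} and of a question in \cite[\S1]{mov2}. These works, like \cite{ily,mov}, concern the vanishing of a whole Melnikov function, and not the number of its Taylor coefficients that matter. For that number, in the generic Hamiltonian case, there is Marde\v si\'c's multiplicity bound \cite{mar}, which is of order $d^4$. For $d=2$ the theorem follows from the classical formulas for the focal values \cite{bau,zol}. In low degree the rank of the first focal values can be found by computer, see \cite{bot} for $d=3$. The use of this rank to obtain components and exact cyclicities is due to Christopher \cite{chr}. Our contribution is to compute it for all $d$ and all $(d_1,\ldots,d_s)$.

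The proof uses no monodromy, and it does not rely on the theorems of \cite{ily,mov}. Independence of differentials is an open condition, so one example of each type is enough, and the example may be degenerate. In \S\ref{mel} we translate the problem into one about Melnikov functions. In \S\ref{ham} we treat Hamiltonians $P(x)+Q(y)$, lowering the degrees of $P$ and $Q$ in turn. The other curves $f_i=0$ are then added with exponent $\lambda_i=0$, one line at a time, each new line passing very close to the center. The effect of such a line is computed in \S\ref{res}, and the induction is carried out in \S\ref{add}. Centers multiplied by a polynomial are a familiar source of limit cycles, see for instance \cite{gl}. In \S\ref{end} we finish the proof and give the applications.

\section{Focal values and Melnikov functions}\label{mel}
Let $\varphi$ be a holomorphic germ with a nondegenerate critical point at $0\in\C^2$ and $\varphi(0)=0$. Let $\delta_t\subset\{\varphi=t\}$ be the vanishing cycles. The period of a germ of holomorphic 1-form $\beta$ is
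\[
[\beta](t)=\frac1{2\pi i}\int_{\delta_t}\beta .
\]
It is a holomorphic germ vanishing at $t=0$. If $\omega_0=u\,d\varphi$, then $[\alpha/u]$ is, up to a constant, the first Melnikov function of $\omega_0+\ep\alpha$.

\begin{defi}
A vector space $V\subset t\C\{t\}$ is $N$-full if it maps onto $t\C[t]/(t^{N+1})$.
\end{defi}

This property is unchanged if we multiply $V$ by a unit or change the coordinate $t$. All limits of series below are coefficientwise. We often use the following remark: if $V$ is $N$-full and each of its elements is a limit of elements of $V_\ep$ as $\ep\to0$, then $V_\ep$ is $N$-full for small $\ep\neq0$.

\begin{lem}\label{lin}
Let $\omega_0=u\,d\varphi$ have a center at $0$. There are series $\gamma_k(t)$ of order exactly $k$ such that $[\alpha/u]=\sum_{k\geq1}dv_k(\alpha)\gamma_k$ for all $\alpha\in\Omega_d$. In particular $dv_1,\ldots,dv_N$ are independent if and only if $\{[\alpha/u]:\alpha\in\Omega_d\}$ is $N$-full.
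\end{lem}
\begin{proof}
In coordinates with $\varphi=\xi\zeta$ put $\Delta(\sum a_{ij}\xi^i\zeta^j\,d\xi\wedge d\zeta)=\sum a_{kk}t^k$. For a suitable orientation of $\delta_t$ we have $\Delta(\beta\wedge d\varphi)=[\beta]$, and $\Delta$ kills the forms $d\varphi\wedge dg$. At $\omega_0$ all $v_k$ vanish, and $\Phi=\Phi_0(\varphi)$ with $\Phi_0'(0)\neq0$. Differentiating (\ref{focal}), jet by jet, in the direction $\alpha$ gives
\[
\Phi_0'(\varphi)\,\alpha\wedge d\varphi+u\,d\varphi\wedge d\dot\Phi=\sum_k dv_k(\alpha)(xy)^k\,dx\wedge dy .
\]
Divide by $u$ and apply $\Delta$. The series $\Delta((xy)^kdx\wedge dy/u)$ has order $k$, since $xy$ is proportional to the quadratic part of $\varphi$.
\end{proof}

For germs $a$ and $\varphi$ in one or two variables, with $\varphi$ as above, let $\av a=\av a_\varphi\in\C[[\hbar]]$ be the formal stationary phase expansion of $\int a\,e^{-\varphi/\hbar}$, divided by the Gaussian integral of the quadratic part of $\varphi$. We extend it $\C[\hbar]$-linearly. The following facts are standard (see \cite{agv}). Each coefficient of $\av a$ is a polynomial in the Taylor coefficients of $a$ and $\varphi$ and in the inverse of the Hessian determinant. We have
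\begin{equation}\label{parts}
\av{a\varphi_x}=\hbar\av{a_x},\qquad \av{a(x)b(y)}_{P(x)+Q(y)}=\av a_P\av b_Q .
\end{equation}
If $d\beta=a\,dx\wedge dy$ and $[\beta]=\sum I_kt^k$, then $\av a$ equals $\sum k!\,I_k\hbar^{k-1}$ times a nonzero constant depending only on $\varphi$. So a space of periods is $N$-full exactly when the corresponding series $\av a$ span $\C[\hbar]/(\hbar^N)$.

Let $Z(d_1,\ldots,d_s)$ be the set of tuples $(f_i,\lambda_i)\in\prod(\P_{d_i}\times\C)$ such that $f_i(0)=1$, $\lambda_1=1$, and $\varphi=\sum\lambda_i\log f_i$ has a nondegenerate critical point at $0$. We allow $\lambda_i=0$ for $i>1$. The equation $d\varphi(0)=0$ just determines $df_1(0)$, so this set is Zariski open in an affine space. We call a point of it $N$-full if
\[
\Big\{\Big[\frac{\alpha}{f_1\cdots f_s}\Big]:\alpha\in\Omega_d\Big\}
\]
is $N$-full. By the above, this is a Zariski open condition. Our task is to find a $c$-full point.

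\begin{exa}\label{three}
$Z(1,1,1)$ has a $3$-full point, and $c(1,1,1)=3$. Indeed, let $a\neq b$ be nonzero constants and take
\[
\varphi=-a\log x-b\log y-\gamma\log\Big(1-\frac{x+y}\gamma\Big),\qquad u=xy\Big(1-\frac{x+y}\gamma\Big).
\]
As $\gamma\to\infty$ these tend to $x-a\log x+y-b\log y$ and $xy$, with the critical point at $(a,b)$. It suffices to treat the limit. There (\ref{parts}) gives $\av{x^iy^j}=(a+i\hbar)\av{x^{i-1}y^j}$, and similarly for $y$. For $\alpha=dy,\ dx,\ x^2dy$ the coefficient of $d(\alpha/u)$ is $-x^{-2}y^{-1},\ x^{-1}y^{-2},\ y^{-1}$. The corresponding series are the unit $\av{x^{-1}y^{-1}}$ times $-(a-\hbar)^{-1}$, $(b-\hbar)^{-1}$, $a$. They span $\C[\hbar]/(\hbar^3)$.
\end{exa}

\section{Brieskorn lattices and Hamiltonian equations}\label{ham}
Call $P\in\C[x]$ admissible if $P(0)=P'(0)=0\neq P''(0)$. Suppose that $P$ has degree $p+1$. Order the monomials $\hbar^kx^i$, $0\leq i<p$, by the number $kp+i$; they form the usual basis of the Brieskorn lattice of $P$. Let $U_n(P)$ be the span of the series $\av{\hbar^kx^i}_P$ for the first $n$ of them. Denote by $D_n(b)$ the $n$-th positive integer not divisible by $b$.

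\begin{lem}\label{weight}
$U_n(P)=\{\av{A'}_P: A\in\C[x],\ \deg A\leq D_n(p+1)\}$. Moreover $\av{P^kP'}_P=0$ for all $k\geq0$.
\end{lem}
\begin{proof}
The second claim follows by induction from (\ref{parts}). For the first, give $x$ weight $1$ and $\hbar$ weight $p+1$. Use the relations $\av{x^jP'}=j\hbar\av{x^{j-1}}$, $j\geq0$, and their multiples by powers of $\hbar$. Modulo the series of monomials of lower weight, the series of the monomials of weight $w$ are all zero if $p+1$ divides $w+1$, and are nonzero multiples of one another otherwise. Hence both spaces are the span of the series of all monomials of weight less than $D_n(p+1)$.
\end{proof}

\begin{lem}\label{lagr}
Let $p\geq2$, $T=X^p(1-X)$, $D=D_n(p+1)$ and $D'=D_n(p)$. The polynomials $X^j$ with $1\leq j\leq D$, $p+1\nmid j$, together with $T^k$, $1\leq k\leq D'/p$, form a basis of $X\C[X]/(X^{D'+1})$.
\end{lem}
\begin{proof}
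Use the local coordinate $z=X(1-X)^{1/p}$, so that $T^k=z^{pk}$. We must show that the coefficients of $z^e$ in $X^j$, for $1\leq e\leq D'$, $p\nmid e$ and $j$ as above, form an invertible $n\times n$ matrix. Put $w=e/p$. By Lagrange inversion the entry is $j/e$ times the coefficient of $X^{e-j}$ in $(1-X)^{-w}$. For $j=1$ it is nonzero, and dividing by this entry we get $jR_j(w)$, where
\[
R_j(w)=\frac{\prod_{i=1}^{j-1}(pw-i)}{\prod_{i=2}^{j}((p+1)w-i)} .
\]
A zero $w=i/(p+1)$ of the denominator is cancelled by the numerator exactly when $p+1$ divides $i$. So our $n$ functions $R_j$ are regular at infinity, and each after $R_1=1$ has one simple pole more than the preceding one. They are therefore independent, and a nonzero combination of them has at most $n-1$ poles, hence at most $n-1$ zeros. It cannot vanish at all the $n$ points $e/p$.
\end{proof}

\begin{lem}\label{drop}
Let $P$ be admissible with leading term $\gamma x^p$, and let $P_\ep=P-\gamma\ep x^{p+1}$. Every element of $U_n(P)$ is a limit of elements of $U_n(P_\ep)$ as $\ep\to0$.
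\end{lem}
\begin{proof}
Keep the notation of Lemma~\ref{lagr}. We have $T_\ep(X):=\gamma^{-1}\ep^pP_\ep(X/\ep)=T+O(\ep)$. Thus for $1\leq j\leq D'$ and small $\ep$,
\[
X^j=A_\ep(X)+B_\ep(T_\ep)+X^{D'+1}C_\ep(X),
\]
where $\deg A_\ep\leq D$, and $A_\ep,B_\ep,C_\ep$ are polynomials with bounded degrees and coefficients. Substitute $X=\ep x$, divide by $\ep^j$, differentiate in $x$ and apply $\av{\cdot}_{P_\ep}$. By Lemma~\ref{weight} the first term on the right gives an element of $U_n(P_\ep)$ and the second gives zero. The third is $O(\ep)$. The left side tends to $\av{jx^{j-1}}_P$, and these series span $U_n(P)$.
\end{proof}

\begin{prop}\label{hamil}
For $d\geq1$, $Z(d+1)$ has a $\frac{d(d+1)}2$-full point.
\end{prop}
\begin{proof}
For $p,q\geq1$ let $M_{p,q}=\{\hbar^kx^iy^j: i<p,\ j<q\}$. Its row $j$ consists of the monomials with a given $j$, ordered by $kp+i$. Its column $i$ consists of those with a given $i$, ordered by $kq+j$. Call a finite set $S\subset M_{p,q}$ good if, for some admissible $P(x)$ and $Q(y)$ of degrees $p+1$ and $q+1$, the series $\av m_{P+Q}$, $m\in S$, span $\C[\hbar]/(\hbar^{\#S})$.

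If $S$ meets each row $j$ in its first $n_j$ elements, then these series span $\sum_jU_{n_j}(P)\av{y^j}_Q$. So Lemma~\ref{drop} gives the following rule.
\begin{quote}
Suppose that $S\subset M_{p,q}$ and $S'\subset M_{p-1,q}$ meet each row in initial segments of the same length. If $S'$ is good, so is $S$. The same holds for columns and $S'\subset M_{p,q-1}$.
\end{quote}
A set made of the first $n$ elements of every row is good. Indeed, lowering $p$ to $1$ turns it into the first $nq$ elements of the only column of $M_{1,q}$. Lowering $q$ to $1$ then gives $\{1,\hbar,\ldots,\hbar^{nq-1}\}$, which is good. Likewise a set made of the first $n$ elements of every column is good.

For $b\geq0$, $a\in\{b,b+1\}$ and $a+b\leq d-1$, define a subset of $M_{d-a,d-b}$ by
\[
S_{a,b}=\{x^iy^j: i<d-a,\ j<d-b,\ i+j<d\}\cup\{\hbar x^iy^j: i<a,\ j\leq b\}.
\]
It meets all rows and columns in initial segments. In row $j$ the length is $d$ for $j\leq b$, and $d-j$ for $b<j<d-b$; this does not depend on $a$. In column $i$ the length is $d+1$ for $i<a$, and $d-i$ for $a\leq i<d-a$; this does not depend on $b$. By the rule, each set in the sequence
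\[
S_{0,0},\ S_{1,0},\ S_{1,1},\ S_{2,1},\ S_{2,2},\ \ldots
\]
is good if the next one is. The last set has $a+b=d-1$. If $a=b$, all its rows have length $d$. If $a=b+1$, all its columns have length $d+1$. So it is good, and hence so is $S_{0,0}$, the monomial basis of $\P_{d-1}$.

The forms $d\alpha$, $\alpha\in\Omega_d$, run through $\P_{d-1}\,dx\wedge dy$. Thus for suitable $P,Q$ the periods $[\alpha]$ with respect to $P+Q$ form a $\frac{d(d+1)}2$-full space. Take $f_1=1+P+Q$. Passing to $[\alpha/f_1]$ and $\varphi=\log f_1$ only multiplies this space by a unit and changes the coordinate $t$.
\end{proof}

\section{Residues along a line}\label{res}
Let $\varphi$ be as in \S\ref{mel}, and suppose that $\varphi(x,0)$ also has a nondegenerate critical point at $0$. By the Morse lemma with parameters there are local coordinates $(\xi,\zeta)$ with $\varphi=\zeta^2-\xi^2$ and $y=y(\zeta)$. Put $l_\ep=y-y(\ep)$, so that the line $\{l_\ep=0\}$ is $\{\zeta=\ep\}$. Let $X$ be a vector field tangent to the levels of $\varphi$, with an isolated zero at $0$. The residue function of a holomorphic form $\beta$ on this line is
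\[
r=\frac{\beta(X)}{X(y)}\Big|_{l_\ep=0}.
\]
It does not depend on $X$. Its odd part is $r^-=(r(\xi)-r(-\xi))/2$.

\begin{lem}\label{zoom}
Let $W$ be an $N$-full space and $1\leq\nu\leq N+2$. Let $\beta_0,\ldots,\beta_{\nu-1}$ be 1-forms, holomorphic in $(x,y,\ep)$ near $0$. Suppose that for $\ep=0$:
\begin{enumerate}
\item the residue function of $\beta_0$ is zero, and the restriction of $\beta_0$ to $\{y=0\}$ does not vanish at $0$;
\item for $1\leq j<\nu$, the odd part of the residue function of $\beta_j$ has order $2j-1$.
\end{enumerate}
Then $W+\sum_j\C\,[\beta_j/l_\ep]$ is $(N+\nu)$-full for small $\ep\neq0$.
\end{lem}
\begin{proof}
Take $X=\xi\partial_\zeta+\zeta\partial_\xi$, and parameterize $\delta_t$ by $\zeta=\sqrt t\cos\vartheta$, $\xi=i\sqrt t\sin\vartheta$. For $|t|<|\ep|^2$ the period $[\beta/l_\ep]$ is the mean over $\vartheta$ of
\[
\frac{\beta(X)}{l_\ep}=\frac{\xi r(\xi)}{\zeta-\ep}+(\hbox{a holomorphic function of }\xi,\zeta,\ep).
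\]
Terms odd in $\xi$ have mean zero. The even part of $\xi r$ is $\xi r^-$, which we write as $-k(\ep,\ep^2-\xi^2)$ with $k$ holomorphic. On $\delta_t$ we have $\ep^2-\xi^2=t+(\ep^2-\zeta^2)$, and the mean of $1/(\ep-\zeta)$ is $\ep^{-1}(1-t/\ep^2)^{-1/2}$. Hence
\[
[\beta/l_\ep]=h(\ep,t)+\frac{k(\ep,t)}{\ep\sqrt{1-t/\ep^2}},
\]
with $h$ and $k$ holomorphic near $(0,0)$. If $\beta=b_1d\xi+b_2d\zeta$ at the origin for $\ep=0$, then $\beta(X)=b_1\zeta+b_2\xi+\cdots$, and so $k(\ep,0)=-b_1\ep/y'(0)+O(\ep^2)$.

Let $h_j,k_j$ correspond to $\beta_j$. By hypothesis $k_0(0,t)=0$, the function $k_0(\ep,0)$ has a simple zero at $\ep=0$, and $k_j(0,t)$ has order $j$ for $j\geq1$. Form the matrix of the coefficients of $1,t,\ldots,t^{\nu-1}$ in the $k_j$, and divide the column of constant terms by $\ep$. The result is holomorphic and invertible at $\ep=0$. After recombining the $\beta_j$ with coefficients holomorphic in $\ep$, we may thus assume
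\[
k_0=\ep+O(t^\nu),\qquad k_j=t^j+O(t^\nu)\quad(j\geq1).
\]
Periods vanish at $t=0$, so $h_0(\ep,0)=-1$ and $h_j(\ep,0)=0$ for $j\geq1$. Subtracting elements of $W$, with coefficients holomorphic in $\ep$, we arrange that $h_0=-1+O(t^{N+1})$ and $h_j=O(t^{N+1})$. Call the resulting germs $I_j$.

Now put $t=\ep^2\tau$ and let $\ep\to0$. Then
\[
I_0\to(1-\tau)^{-1/2}-1,\qquad \ep^{1-2j}I_j\to\tau^j(1-\tau)^{-1/2}\quad(1\leq j<\nu).
\]
Here $h_j$ contributes $O(\ep^{2N+3-2j})$, which tends to zero because $j\leq N+1$. Rescaled elements of $W$ tend to $\tau,\ldots,\tau^N$. These limits span the functions vanishing at $0$ in the span of the $N+\nu+1$ distinct powers
\[
(1-\tau)^i\quad(0\leq i\leq N),\qquad(1-\tau)^{j-1/2}\quad(0\leq j<\nu).
\]
The $(N+\nu)$-jets of these powers are independent, by a Vandermonde determinant. So the limit space is $(N+\nu)$-full, and the lemma follows.
\end{proof}

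The last step is the classical normality of the binomial system (see \cite{mah}). We now produce the residue functions required by Lemma~\ref{zoom}.

Fix $\lambda_1,\ldots,\lambda_s$ linearly independent over $\Q$, and $d_1,\ldots,d_s$ with sum $n+1\geq2$. Let $\mu_0,\ldots,\mu_n$ be the list in which $\lambda_i$ appears $d_i$ times, and put
\[
\varphi(x)=\sum_{j=0}^n\mu_j\log(x-a_j),\qquad
\kappa=\begin{cases}2,&s=1,\\1,&s\geq2.\end{cases}
\]
Since $\sum\mu_j\neq0$, the form $d\varphi$ has a pole at infinity and $n$ zeros $z_0,\ldots,z_{n-1}$. They are simple for general $a_j$, by Sard's theorem applied to $\{\varphi'(x)=0\}$. Fix also a finite, possibly empty, list of integers $m_i\geq1$. Let ${\cal B}$ be the manifold of configurations of distinct points $a_j,z_k,q_i\in\C$, where the $z_k$ are the zeros of $d\varphi$ and there is one $q_i$ for each $m_i$. Put
\[
E=\sum_j(a_j)+\sum_{k\geq1}(z_k)+\sum_im_i(q_i).
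\]
Let $L(E)$ be the space of rational functions on the Riemann sphere with poles bounded by $E$. Odd parts at $z_0$ refer to the coordinate $\xi$ with $\varphi=\varphi(z_0)-\xi^2$.

\begin{lem}\label{loew}
On an open dense subset of ${\cal B}$, for each $j$ with $1\leq j\leq\deg E+1-\kappa$ there is an element of $L(E)$ whose odd part at $z_0$ has order $2j-1$.
\end{lem}
\begin{proof}
The conclusion says that the first $\deg E+1-\kappa$ odd coefficients are independent on $L(E)$, which is an open condition. So we may work locally on ${\cal B}$ and discard countably many proper analytic subsets.

Put $w(x)=1/(x-z_0)$ and consider the Loewner vector field
\[
Y=Y_0+w(x)\partial_x,\qquad Y_0=\sum_jw(a_j)\partial_{a_j}+\sum_iw(q_i)\partial_{q_i}.
\]
We have
\[
Y\varphi=\sum_j\mu_j\frac{w(x)-w(a_j)}{x-a_j}=\frac{\varphi'(z_0)}{x-z_0}=0 .
\]
Differentiating in $x$ gives $Y\varphi'=-w'\varphi'$. Thus $Y$ is holomorphic off $x=z_0$, and it is tangent to the hypersurfaces $x=a_j$, $x=q_i$ and $x=z_k$, $k\geq1$. From $Y_0\varphi=-w\varphi'$ we get
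\[
Y_0(\varphi(z_0))=-\varphi''(z_0)\neq0,\qquad Y_0(\varphi(z_k))=0\quad(k\geq1).
\]
Any $z_k$ can play the role of $z_0$ here, and the $q_i$ move freely. So we may assume that the values of $\varphi$ at the points $z_k,q_i$ are distinct modulo the countable group $\Gamma=2\pi i\sum\Q\lambda_i$. We may also assume that, for every $j$, the map taking an element of $L(E)$ to its first $j$ odd coefficients has constant rank near our configuration.

Suppose that $r\in L(E)$ has odd part of order $2j+1\geq3$. By constancy of the ranks, $r$ extends to a holomorphic family $r=\sum\rho_i\xi^i$ with the same property. Since $Y\varphi=0$, we have $Y\xi=\gamma/\xi$ with $\gamma=-\varphi''(z_0)/2$. Therefore
\[
Yr=\sum_i(Y_0\rho_i)\xi^i+\gamma\sum_ii\rho_i\xi^{i-2}.
\]
As $\rho_1=0$, the function $Yr$ is regular at $z_0$. So it lies in $L(E)$, and its odd part has order $2j-1$. It follows that the orders which occur are $1,3,5,\ldots$ without gaps. Their number is $\deg E+1-\dim K$, where $K\subset L(E)$ is the subspace of even elements. It remains to prove that $\dim K\leq\kappa$.

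Suppose that $K$ contains a nonconstant function. By L\"uroth's theorem the rational functions invariant under $\xi\mapsto-\xi$ form a field $\C(\rho)$, and $\deg\rho\geq2$. The function $d\varphi/d\rho$ is invariant, so $d\varphi=\rho^*\theta$ for a rational form $\theta$. Its poles are simple and its periods lie in $\Gamma$. If $\theta$ had a zero, all its preimages would be zeros of $d\varphi$. These are simple, so $\rho$ would be unramified there. We would get two points $z_k$ with the same image under $\rho$, and so with the same value of $\varphi$ modulo $\Gamma$, a contradiction.

Hence $\theta$ has just two poles, and we may take it to be a multiple of $d\rho/\rho$. All residues of $d\varphi$ are then rational multiples of one number, so $s=1$. The polynomial $F=\prod(x-a_j)$ is a constant times a power of $\rho$ and has simple roots, so $\C(\rho)=\C(F)$. Let $R(F)\in K$. Then $R$ is regular at $\infty$ and has at most a simple pole at $0$. If it had another pole, the corresponding fiber of $F$ would consist of points $q_i$ and $z_k$ with $k\geq1$. These have distinct values of $F$, so the fiber would be one point of multiplicity $n+1$. This forces $n=1$, and the point would be $z_0$, which is impossible. Thus $K$ is spanned by $1$ and $1/F$.
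\end{proof}

\section{Adding an invariant curve}\label{add}
Fix $(d_1,\ldots,d_s)\neq(1,1)$ with sum $n+1\geq2$. For $e\geq0$ let $Z_e$ be the set of pairs formed by a point of $Z(d_1,\ldots,d_s)$ and a polynomial $g\in\P_e$ with $g(0)=1$. Thus $Z_0=Z(d_1,\ldots,d_s)$, and for $e\geq1$ the set $Z_e$ is the part $\lambda_{s+1}=0$ of $Z(d_1,\ldots,d_s,e)$. With $F=f_1\cdots f_s$, its spaces of periods are
\[
V_e(g)=\Big\{\Big[\frac\alpha{Fg}\Big]:\alpha\in\Omega_{n+e}\Big\}.
\]
We use this notation whenever $g(0)\neq0$. Put $c_0=c(d_1,\ldots,d_s)$ and $c_e=c(d_1,\ldots,d_s,e)$.

\begin{prop}\label{step}
Let $e\geq1$. If $Z_{e-1}$ has a $c_{e-1}$-full point, then $Z_e$ has a $c_e$-full point.
\end{prop}
\begin{proof}
{\it Step 1: the numbers.} Put $N=c_{e-1}$ and $\nu=c_e-c_{e-1}$. With $\kappa$ as in \S\ref{res}, the definition of $c$ gives
\[
\nu=2n+2-\kappa\quad(e=1),\qquad \nu=2n+e+1\quad(e\geq2).
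\]
Let $d'=n+e-1$, so that $\nu\leq2d'+1$. We have $N\geq d'(d'+1)/2$. Indeed, this is an equality for a type with one part. Merging two parts $a,b$ increases $\sum(d_i+1)(d_i+2)/2$ by $ab-1\geq0$, which reduces the other cases to two parts. For these, $c=d'(d'+1)/2+ab-2$ and $ab\geq2$. Since $(d'-1)(d'-2)\geq0$, we conclude that $\nu\leq N+2$.

Choose multiplicities $m_1,\ldots,m_{e-1}$ as follows. If $e-1\geq\kappa$, put $m_i=2$ for $i\leq\kappa$ and $m_i=1$ for the other $i$. If $e=2$ and $\kappa=2$, put $m_1=3$. If $e=1$ the list is empty. In all cases the divisor $E$ of \S\ref{res} satisfies $\deg E+1-\kappa=\nu-1$.

\smallskip
{\it Step 2: general position.} Write $F\,d\varphi=P\,dx+Q\,dy$ and $X=Q\partial_x-P\partial_y$. Let $\ell$ be the line $y=0$. We choose an $N$-full point $(f_i,\lambda_i,g)$ of $Z_{e-1}$ with the following properties.
\begin{itemize}
\item[(a)] On $\ell$, the roots $a_j$ of $F$, $z_k$ of $P$ (with $z_0=0$) and $q_i$ of $g$ are $n+1$, $n$ and $e-1$ distinct points which satisfy the conclusion of Lemma~\ref{loew}. The values $F(q_i)$ are distinct.
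\item[(b)] $Q(z_k)\neq0$ for $k\geq1$, and $(Xg)(q_i)\neq0$ for all $i$.
\end{itemize}
To see that this is possible, fix $\Q$-independent $\lambda_i$ for which the $N$-full points are dense in the affine space of the $(f_i,g)$. The restrictions of $f_i$ and $g$ to $\ell$ are subject only to the normalization at $0$ and to $\varphi_x(0)=0$. Lemma~\ref{loew} is invariant under translations, so (a) holds on a nonempty open set. With these restrictions fixed, $Q|_\ell=\sum\lambda_i(F/f_i)\partial_yf_i$ can be any polynomial of degree at most $n$ vanishing at $0$, by partial fractions. Since $g_x(q_i)\neq0$, we can achieve (b). The nonempty open set defined by (a) and (b) contains $N$-full points.

By (a), $\varphi|_\ell$ has a nondegenerate critical point at $0$, so \S\ref{res} applies. Write $l=l_\ep$. The $N$-full space $W=V_{e-1}(g)$ is contained in $V_e(lg)$ for all small $\ep\neq0$.

\smallskip
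{\it Step 3: simple poles.} Let $\alpha=\alpha_1dx+\alpha_2dy\in\Omega_{n+e}$ and $\beta=\alpha/(Fg)$. Then $[\beta/l]\in V_e(lg)$, and the residue function of $\beta$ on $\ell$ is
\[
\frac{\alpha_2P-\alpha_1Q}{FgP}.
\]
On $\ell$, the polynomials $P/x$ and $Q/x$ are coprime by (b). The first has degree $n-1$ and the second has degree at most $n-1$. By Euclidean division, $(\alpha_2P-\alpha_1Q)/x$ runs through all polynomials of degree at most $2n+e-1$. So these residue functions fill $L(E_0)$, where
\[
E_0=\sum_j(a_j)+\sum_{k\geq1}(z_k)+\sum_i(q_i).
\]
The choice $\alpha=(P(x,0)dx+Q(x,0)dy)/x$ gives a form $\beta_0$ as required in Lemma~\ref{zoom}. If $e=1$, then $E=E_0$, and that lemma shows that $V_1(l)$ is $(N+\nu)$-full.

\smallskip
{\it Step 4: higher poles.} Let $e\geq2$. We find a polynomial $G\in\P_e$ and $\kappa$ further forms $\beta$, holomorphic in $(x,y,\ep)$ near $0$, with two properties:
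\begin{itemize}
\item[(i)] for fixed small $\ep\neq0$, the period $[\beta/l]$ is a limit of elements of $V_e(lg-\eta G)$ as $\eta\to0$;
\item[(ii)] for $\ep=0$, their residue functions and $L(E_0)$ span $L(E)$.
\end{itemize}
For any $G$, the form $\alpha=Fg\,dl\in\Omega_{n+e}$ gives
\[
\frac{\alpha}{F(lg-\eta G)}=\frac{dl}l+\eta\Big(\frac{d(G/g)}l-d\frac G{gl}\Big)+O(\eta^2).
\]
Closed forms have zero period, so $\beta=d(G/g)$ satisfies (i). If $s=1$, then $F$ is constant on $\delta_t$, and $\alpha=g\,dl$ shows that $d(G/g)/F$ satisfies (i) too. The residue function of $d(G/g)$ on $\ell$ is
\[
r=\frac{G\,Xg-g\,XG}{g^2P}.
\]
It is regular at $0$ because $X$ vanishes there, and it is regular at infinity because $\deg G\leq e$.

Suppose first that $e-1\geq\kappa$, and take $G=g(x,0)/\prod_{i\leq\kappa}(x-q_i)$. By (b), $r$ lies in $L(E)$ and has poles of order exactly two at the $q_i$ with $i\leq\kappa$. For $\kappa=1$ this gives (ii). For $\kappa=2$, the functions $r$ and $r/F$ are independent modulo $L(E_0)$ because $F(q_1)\neq F(q_2)$, and (ii) holds again.

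There remains the case $e=2$, $s=1$. Take $G=1$. Then $r$ has a double pole at $q_1$, and we need a form giving a triple pole. Use $(g,l)$ as affine coordinates and write
\[
F=F_0+H,\qquad H=g\,a(g)+l\,b(g,l).
\]
Here $F_0$ is a constant, $a$ and $b$ have degree at most $n$, and all depend holomorphically on $\ep$. The form $\alpha=Hg\,dl-\eta(g\,da+b\,dl)$ belongs to $\Omega_{n+2}$ and satisfies
\[
\frac\alpha{gl-\eta}=H\frac{dl}l-\eta\,d\frac al-\frac{\eta^2}{gl-\eta}\,d\frac al .
\]
As $F$ and $H$ are constant on $\delta_t$, the period of $\eta^{-2}\alpha/(F(gl-\eta))$ tends to that of $-d(a/l)/(Fgl)$. Now $a/l=H/(gl)-b/g$, and $d(H/(gl))/(gl)$ is exact on the levels of $H$. Hence $\beta=d(b/g)/(Fg)$ satisfies (i). Its residue function on $\ell$ is
\[
\frac{b\,Xg-g\,Xb}{Fg^3P},
\]
which is regular at $0$ and at infinity, and so lies in $L(E)$. At $q_1$ we have $dF=a\,dg+b\,dl\neq0$, $XF=0$ and $Xg\neq0$. Therefore $b(q_1)\neq0$, the pole at $q_1$ has order three, and (ii) holds.

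\smallskip
{\it Step 5: conclusion for $e\geq2$.} By (ii) and (a), constant linear combinations of the forms in Steps 3 and 4 provide $\beta_1,\ldots,\beta_{\nu-1}$ as in Lemma~\ref{zoom}. Fix a small $\ep\neq0$. By that lemma, $V_e(lg)$ and the periods $[\beta/l]$ of Step 4 span an $(N+\nu)$-full space. Every element of this space is a limit of elements of $V_e(lg-\eta G)$. So the latter is $c_e$-full for small $\eta\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}
Order the degrees so that $d_1\geq\cdots\geq d_s$. If $d_1\geq2$, start from Proposition~\ref{hamil} for $Z(d_1)$. Otherwise $s\geq3$, and we start from Example~\ref{three}. Adding the remaining curves by repeated use of Proposition~\ref{step}, we find a $c$-full point of $Z(d_1,\ldots,d_s)$. Hence the $c$-full points form a Zariski open dense subset.

Let ${\cal T}=\prod(\P_{d_i}\times\C^*)$ be the space of parameters in (\ref{log}), and put $f=f_1\cdots f_s$. Consider the pairs formed by a point of ${\cal T}$ and a zero $p$ of $\sum\lambda_i\,df_i/f_i$ with $f(p)\neq0$. Translate $p$ to the origin and normalize the $f_i$ and $\lambda_1$. This shows that the pairs form an irreducible variety of dimension $\dim{\cal T}$. The pairs which are degenerate or not $c$-full lie in a proper subvariety, whose projection to ${\cal T}$ is not dense. Remove the closure of this projection from ${\cal T}$. Require also that the $\lambda_i$ be distinct and that the curves $f_i=0$ be smooth with normal crossings. We obtain a Zariski open dense set ${\cal T}'$.

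For a point of ${\cal T}'$, the singularities on $f=0$ are the crossings. There the linear part is a multiple of $\lambda_iy\,dx+\lambda_jx\,dy$, so they are not centers. Thus every center gives a $c$-full pair. Let $U$ be a Zariski open dense set of smooth points of $\Lb$ contained in the image of ${\cal T}'$. The first part of the theorem now follows from Lemma~\ref{lin}.

Next we check that
\begin{equation}\label{dim}
\dim\Lb\geq\dim\Omega_d-c .
\end{equation}
For $s=1$ we have $\Lb=d\P_{d+1}$, and equality holds. For $s\geq2$, take general $f_i$ and $\lambda_1/\lambda_2\notin\Q$. Near a point of $f_1=f_2=0$ there is a first integral $x^{\lambda_1}y^{\lambda_2}$ in suitable coordinates, so the form $\omega$ given by (\ref{log}) has no nonconstant rational first integral. If $(\tilde f_i,\tilde\lambda_i)$ gives the same $\omega$, then $\omega/f$ and $\omega/\tilde f$ are closed. So $f/\tilde f$ is a first integral, and is constant. By unique factorization the $\tilde f_i$ are determined up to scalars and finitely many choices, and the residues then determine the $\tilde\lambda_i$. This fiber of ${\cal T}\to\Lb$ therefore has dimension $s$. Hence $\dim\Lb\geq\sum\dim\P_{d_i}$, which is (\ref{dim}).

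Let $\omega_0\in U$ and let $p$ be a center of $\omega_0$. This center persists when we vary the parameters in ${\cal T}'$. The map ${\cal T}'\to\Lb$ is dominant, so the image of any open set has interior points in $\Lb$. Hence all $v_k$ vanish on the smooth germ $(\Lb,\omega_0)$. In particular this germ lies in $\{v_1=\cdots=v_c=0\}$, which is smooth of codimension $c$. By (\ref{dim}) the two germs coincide. So $(v_1,\ldots,v_c)$ is the ideal of $(\Lb,\omega_0)$, and it contains every $v_k$. \qed

\medskip
{\bf Melnikov functions and limit cycles:} Theorem~\ref{main} and Lemma~\ref{lin} give at once the possible multiplicities of a Melnikov function at a generic logarithmic center.

\begin{coro}\label{mult}
Let $\omega_0\in U$, and write $\omega_0=u\,d\varphi$ near one of its centers. The functions $[\alpha/u]$, $\alpha\in\Omega_d$, form a space of dimension $c$. The orders at $t=0$ of its nonzero elements are exactly $1,2,\ldots,c$. If $[\alpha/u]=O(t^{c+1})$, then $\alpha$ is tangent to $\Lb$ at $\omega_0$ and $[\alpha/u]=0$.
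\end{coro}

The cyclicity of a real center is the largest number of limit cycles which can be created arbitrarily close to it by arbitrarily small real perturbations in $\Omega_d$. The lower bound in the next statement is that of \cite{ily} for $s=1$ and that of \cite{mov} for $s\geq2$. The new part is the upper bound, which we deduce from Theorem~\ref{main} by the standard argument (compare \cite{chr}).

\begin{coro}\label{cyc}
Let $\omega_0\in U$ be real, and let $p\in\R^2$ be a center of $\omega_0$ surrounded by closed orbits. The cyclicity of $p$ is exactly $c-1$.
\end{coro}
\begin{proof}
Let $D(r,\omega)$ be the displacement of the return map on the horizontal line through $p_\omega$, where $r$ is the signed distance to $p_\omega$. It is analytic near $(0,\omega_0)$. The smooth germ $(\Lb,\omega_0)$ is invariant under conjugation. So its real points are defined by real analytic functions $w_1,\ldots,w_c$ with independent differentials. As $D$ vanishes at these points, we can write
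\[
D(r,\omega)=\sum_{i=1}^cw_i(\omega)D_i(r,\omega).
\]
Choose $\varphi$ real. By the Poincar\'e--Pontryagin formula, the derivative of $D$ at $\omega_0$ in the direction $\alpha$ is a constant times $[\alpha/u](\varphi(r))/\varphi'(r)$. By Corollary~\ref{mult}, the $D_i(r,\omega_0)$ therefore span a space of dimension $c$ whose orders at $r=0$ are $1,3,\ldots,2c-1$.

For every unit vector $\sigma\in\R^c$, some $r$-derivative of $\sum\sigma_iD_i$ of order at most $2c-1$ is nonzero at $(0,\omega_0)$. By compactness of the sphere and Rolle's theorem, for $\omega$ near $\omega_0$ either $D(\cdot,\omega)$ is identically zero or it has at most $2c-1$ zeros in a fixed interval around $0$. One zero is $r=0$, and each small limit cycle gives two more. So there are at most $c-1$ such cycles.

Conversely, since the orders are distinct, some combination $\sum\sigma_iD_i(r,\omega_0)$ changes sign $c-1$ times in any prescribed interval $(0,r_0)$. Taking $\omega$ near $\omega_0$ with $w(\omega)$ a small nonzero multiple of $\sigma$ gives $c-1$ limit cycles.
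\end{proof}

\begin{thebibliography}{99}
\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, {\it Singularities of differentiable maps}, Vol. II, Birkh\"auser, 1988.
\bibitem{bau} N. N. Bautin, On the number of limit cycles appearing with variation of the coefficients from an equilibrium state of the type of a focus or a center, Mat. Sb. 30 (1952), 181--196.
\bibitem{bot} H.-C. Graf v. Bothmer, Experimental results for the Poincar\'e center problem, arXiv:math/0505547.
\bibitem{chr} C. Christopher, Estimating limit cycle bifurcations from centers, in {\it Differential equations with symbolic computation}, Birkh\"auser, 2005, 23--35.
\bibitem{cm} C. Christopher, P. Marde\v si\'c, Darboux relative exactness and pseudo-Abelian integrals, preprint.
\bibitem{gm} L. Gavrilov, H. Movasati, Smooth points of the space of plane foliations with a center, Int. Math. Res. Not., doi:10.1093/imrn/rnac312; arXiv:2203.04019.
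\bibitem{gl} J. Gin\'e, J. Llibre, Limit cycles of cubic polynomial vector fields via the averaging theory, Nonlinear Anal. 66 (2007), 1707--1721.
\bibitem{ily} Yu. S. Ilyashenko, The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial, Mat. Sb. 78 (1969), 360--373.
\bibitem{mah} K. Mahler, Perfect systems, Compositio Math. 19 (1968), 95--166.
\bibitem{mar} P. Marde\v si\'c, An explicit bound for the multiplicity of zeros of generic Abelian integrals, Nonlinearity 4 (1991), 845--852.
\bibitem{mm} J.-F. Mattei, R. Moussu, Holonomie et int\'egrales premi\`eres, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 469--523.
\bibitem{mov} H. Movasati, Center conditions: rigidity of logarithmic differential equations, J. Differential Equations 197 (2004), 197--217.
\bibitem{mov2} H. Movasati, Center conditions for polynomial differential equations: discussion of some problems, arXiv:math/0512357.
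\bibitem{zol} H. \.Zo\l\k{a}dek, Quadratic systems with center and their perturbations, J. Differential Equations 109 (1994), 223--273.
\end{thebibliography}
\end{document}
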